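\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Exact Results for the Out of Equilibrium Chiral Vortical Effect in Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how the chiral vortical effect builds up after a quench in a five-dimensional AdS Vaidya geometry with momentum relaxation. For an instantaneous quench of a neutral plasma we obtain the current at all times from a single integral of elementary functions. The formula holds for any quench amplitude and any strength of momentum relaxation, and it also gives the gauge anomaly contribution at leading order in the charges. In both cases the mean delay of the current is at least $3/(2r_+)$, where $r_+$ is the final horizon radius, and this bound is sharp. At arbitrary charge density we derive sum rules that give the mean delay in closed form, and we show that the currents relax exponentially. We also compute their onset exactly. The charge currents start to change as $v^4$ and the energy current as $v^6$. This fixes, without any fitted parameter, the response delay previously seen in numerical studies.
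\end{abstract}

\maketitle

\section{Introduction}

A rotating fluid of chiral fermions carries currents along its axis of rotation. This Chiral Vortical Effect (CVE) and the related Chiral Magnetic Effect (CME) are reviewed in \cite{Kharzeev,Notes}. In equilibrium their strength is fixed by the anomalies, including the gravitational contribution to the axial anomaly \cite{Erdmenger,Banerjee,GravAnom}. The quark gluon plasma has a large vorticity \cite{STAR}, but it is created far from equilibrium and is short lived. One therefore needs to know how long the currents take to reach their equilibrium values.

Holography allows one to address this question at strong coupling. The CME after a quench was studied in \cite{LinYee,Ammon,LLM,FPL}, and more recently with backreaction of the magnetic field and in expanding plasmas \cite{Ghosh,Cartwright,Grieninger}. Close to equilibrium the lag of anomalous currents has been described by relaxation times \cite{LiYee}, memory kernels \cite{Karthik} and Maxwell--Cattaneo equations \cite{BuSun}. The CVE far from equilibrium was treated by Morales-Tejera and Landsteiner \cite{ML}. They evolved the perturbations of a charged Vaidya brane numerically and found that the currents respond with a delay. They estimated this delay by the travel time of a light ray from a bulk point, whose depth was calibrated on the numerical data.

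Some analytic tools for such problems exist. On the neutral brane the homogeneous Maxwell equation is hypergeometric in frequency space \cite{MST}, also with momentum relaxation \cite{RenZheng}. Fields crossing a thin shell have been treated by a recursion for their time derivatives \cite{David}, and in three bulk dimensions by convolution with the BTZ propagator \cite{Keranen}. To our knowledge, no closed expression for the chiral vortical current after a quench, or for its delay, has been given.

In this paper we derive such expressions in the model of \cite{ML}, at linear order in the vorticity. Our main result is (\ref{exact}), which gives the current at all times after an instantaneous quench of arbitrary amplitude. It describes the complete CVE of the neutral plasma, and the gauge anomaly part of the CVE at leading order in the charges. In these cases the mean delay obeys the sharp bound (\ref{bound}). For arbitrary charges we obtain the exact onset (\ref{onsetJ})--(\ref{onsetE}), the threshold delay (\ref{threshold}) and the mean delay (\ref{sumrule}). We also remove the restriction to constant charges made in \cite{FPL,ML}.

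Section II brings the perturbation equations to a convenient form, and section III constructs their equilibrium solutions. Section IV contains the time dependent results. We conclude in section V.

\section{Holographic Model}

The model of \cite{ML} contains a vector field $V$ and an axial field $A$, with field strengths $\mathcal F$ and $\mathcal F^5$. Three massless scalars $X^I$ relax momentum \cite{AW}. In units $L=16\pi G=1$ the bulk action is
\begin{equation}
\begin{split}
S=\int d^5x\sqrt{-g}\Big[&R+12-\tfrac12(\partial X^I)^2-\tfrac14\mathcal F^2-\tfrac14(\mathcal F^5)^2\\
&+\epsilon^{\mu\nu\rho\sigma\tau}A_\mu\big(\alpha\mathcal F_{\nu\rho}\mathcal F_{\sigma\tau}+\tfrac{\alpha}{3}\mathcal F^5_{\nu\rho}\mathcal F^5_{\sigma\tau}+\lambda R^\beta{}_{\gamma\nu\rho}R^\gamma{}_{\beta\sigma\tau}\big)\Big].
\end{split}
\end{equation}
An infalling null fluid drives the quench.

\subsection{Background Solution}

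We collect vector and axial quantities in doublets such as $\bq=(q,q_5)$, and write $Q^2=\bq\cdot\bq$. The background is $X^I=kx^I$, $(V,A)=-\frac12\bq\,u^2dv$ and
\begin{equation}
ds^2=\frac{-F\,dv^2-2\,du\,dv+d\vec x^{\,2}}{u^2},\qquad
F=1-\frac{k^2}{4}u^2-2m(v)u^4+\frac{Q(v)^2}{12}u^6 .
\end{equation}
The boundary is at $u=0$, and $F=u^2f$ in the notation of \cite{ML}. Dots and primes stand for $\partial_v$ and $\partial_u$. A static state with horizon at $u_H$ has $4\pi T=-F'(u_H)$ and $\bm\mu=\frac12\bq\,u_H^2$.

Our quenches start at $v=0$ and have finite or zero duration. They connect two states of positive temperature, labelled $i$ and $f$, whose horizons satisfy $u_f<u_i$ unless stated otherwise.

\subsection{Linear Perturbation Regime}

A vorticity $B/2$ along $z$ is introduced by replacing $dv\to dv+By\,dx$ in the metric and the gauge fields. At first order in $B$ this sources $\ba=(\delta V_z,\delta A_z)$, $\delta g_{vz}=h/u^2$ and $\delta X^3=Z$. We define
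\begin{gather}
\bS=B\big(2\alpha qq_5u^4,\ \alpha Q^2u^4+2\lambda F'^2\big),\qquad W=2\lambda Bq_5(u^2F')',\\
\Pi=\frac{h'}{u^3}-\bq\cdot\ba+W,\qquad
\cD_w\phi=\partial_v(w\phi')+\partial_u\big[w(\dot\phi-F\phi')\big],
\end{gather}
and $d=\partial_v-\frac12F\partial_u$. Note that $(u^2F')'=u^2(6f+6uf'+u^2f'')$. Equations (II.29)--(II.33) of \cite{ML} then read
\begin{gather}
\cD_{1/u}\,\ba+\bq h'=\bS',\qquad \cD_{1/u^3}Z=k\,(h/u^3)',\label{eomA}\\
u^3\Pi'=-kZ',\qquad u^3\big(d\Pi+\dot\bq\cdot\ba\big)=k\,dZ-k^2h .\label{eomB}
\end{gather}

The term $\dot\bq\cdot\ba$ is the obstruction that forced constant charges in \cite{ML}. It arises because a charged null fluid feels a Lorentz force \cite{Ori}. We keep the external currents of \cite{ML}, which have $\bJ^u_{(nf)}=-u^5\dot\bq$ and no $z$ component. Momentum balance requires $\nabla^\mu T^{(nf)}_{\mu z}=-u^5\dot\bq\cdot\ba'$. The solution that injects no momentum at the boundary is $T^{(nf)}_{vz}=u^3\dot\bq\cdot\ba$. This component adds to the right hand side of the last equation in (\ref{eomB}) and cancels the obstruction. We include it from now on. It vanishes for constant charges.

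Equations (\ref{eomB}) now give $kZ'=-u^3\Pi'$ and $k\dot Z=u^3(\dot\Pi-F\Pi')+k^2h$. For $k\ne0$ they imply the scalar equation, and eliminating $Z$ leaves
\begin{equation}\label{master}
\cD_{1/u}\,\ba+\bq h'=\bS',\qquad \cD_{u^3}\Pi+k^2h'=0,\qquad h'=u^3(\Pi+\bq\cdot\ba-W).
\end{equation}
For $k=0$ the same equations hold with constant $\Pi$. No time derivative of $m$ or $\bq$ appears in (\ref{master}). Hence $\ba$ and $\Pi$ are continuous across an instantaneous quench.

As in \cite{ML}, we consider solutions that are smooth in $u$ up to the boundary and the horizon, with $\ba=O(u^2)$ and $h=O(u^4)$. The charge currents and the energy current are
\begin{equation}
\bJ=(J,J_5)=\lim_{u\to0}\frac{\ba'}{u},\qquad \cE=\langle T^{vz}\rangle=-\Pi(v,0).
\end{equation}

\subsection{Balance Equations}

We introduce the three quantities
\begin{equation}
H[\ba]=\frac{\ba}{u}+\int_0^u\frac{\ba'}{u}\,du,\qquad
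P[\Pi]=u^3\Pi+\int_0^uu^3\Pi'\,du,\qquad \cN=\frac{Fh'-F'h}{u^3}.
\end{equation}
They satisfy
\begin{align}
\dot H&=F\ba'/u-\bJ-\bq h+\bS,\label{balH}\\
\dot P&=u^3F\Pi'-k^2h,\label{balP}\\
\cN'&=u\,\bq\cdot(\bJ-\bS)-FW'+\dot P/u^3+u\,\bq\cdot\dot H .\label{balN}
\end{align}
The first two relations are the radial integrals of (\ref{master}). The third follows from them and from $(F'/u^3)'=k^2/u^3+Q^2u$. They are time dependent versions of the radial conservation of the charge and heat currents \cite{IqbalLiu,DonosGauntlett}.

\section{Equilibrium Chiral Vortical Effect}

\subsection{Arbitrary charges}

In a static state with $k\neq0$, equation (\ref{balP}) gives $h(u_H)=0$. For $k=0$ we impose the same condition, which selects the fluid at rest. Then (\ref{balH}) gives $\bJ=\bS(u_H)$, and (\ref{balN}) gives
\begin{equation}\label{Npoly}
\cN(u)=-\int_u^{u_H}\big[u\,\bq\cdot(\bJ-\bS)-FW'\big]du,\qquad \cE=-\cN(0).
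\end{equation}
Using $F(u^2F')''=[F(u^2F')'-\frac12u^2F'^2]'-uF'^2$ one recovers the known values \cite{Copetti}
\begin{equation}
\begin{gathered}
J=8\alpha B\mu\mu_5,\qquad J_5=4\alpha B(\mu^2+\mu_5^2)+32\pi^2\lambda BT^2,\\
\cE=\tfrac83\alpha B\mu_5(3\mu^2+\mu_5^2)+64\pi^2\lambda B\mu_5T^2 .
\end{gathered}
\end{equation}
The polynomial $\cN$ has a double zero at $u_H$, so the bulk profiles
\begin{equation}\label{profiles}
\frac hF=\int_0^u\frac{u^3\cN}{F^2}\,du,\qquad
\frac{\ba'}{u}=\frac{\bJ-\bS}{F}+\bq\,\frac hF,\qquad
\Pi'=\frac{k^2}{u^3}\,\frac hF
\end{equation}
are regular at the horizon.

\subsection{Small charges}\label{sec:small}

Every solution is the sum of a part proportional to $\lambda$ and a part proportional to $\alpha$. In a neutral plasma only the first survives, and it consists of an axial current. The second has $\ba=O(Q^2)$ and $h=O(Q^3)$. At leading order in the charges each part therefore obeys $\cD_{1/u}\,\ba=\bS'$ on the neutral background
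\begin{equation}\label{neutralF}
F=(1-r_+^2u^2)(1-r_-^2u^2),\qquad r_+=\frac1{u_H},\qquad r_-^2=\frac{k^2}{4}-r_+^2 .
\end{equation}
Here $2m=-r_+^2r_-^2$ and $2\pi Tr_+=r_+^2-r_-^2$, so that $-r_+^2\le r_-^2<r_+^2$. We call these two cases the $\lambda$ channel and the $\alpha$ channel.

Their equilibrium currents are $J^\lambda=8\lambda B(r_+^2-r_-^2)^2/r_+^2$ and $J^\alpha=2\alpha Bqq_5/r_+^4$. For the axial component of the $\alpha$ channel one replaces $2qq_5$ by $Q^2$. Since $F'^2=4u^2[(r_+^2-r_-^2)^2+4r_+^2r_-^2F]$, the profiles $g=a'/u$ are
\begin{equation}\label{g}
g^\lambda=\frac{J^\lambda}{1-r_-^2u^2}+64\lambda Bmu^2,\qquad
g^\alpha=J^\alpha\,\frac{1+r_+^2u^2}{1-r_-^2u^2}.
\end{equation}
The corresponding functions $H$ are
\begin{gather}
H^\lambda=J^\lambda K(u)+\frac{112}{3}\lambda Bmu^3,\qquad
H^\alpha=J^\alpha\Big[\frac{3u}{2}+\frac{k^2}{4r_-^2}\Big(K(u)-\frac{3u}{2}\Big)\Big],\label{Hexplicit}\\
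K(u)=u\int_0^1\frac{(1+t)\,dt}{1-r_-^2u^2t^2}=\frac{\operatorname{artanh}(r_-u)}{r_-}-\frac{\ln(1-r_-^2u^2)}{2r_-^2u}.\label{K}
\end{gather}
The integral in (\ref{K}) fixes the branch for complex $u$.

\section{Out of Equilibrium CVE}

\subsection{Exact time dependence}

Consider an instantaneous quench in either channel of section \ref{sec:small}. Let $r_\pm$ refer to the final state, and define
\begin{equation}\label{U}
\frac{1}{U(v,\sigma)}=\kappa_+\coth\big[\kappa_+(v-\sigma)\big]+\kappa_-\coth\big[\kappa_-(v+\sigma)\big],\qquad \kappa_\pm=\frac{r_+\pm r_-}{2}.
\end{equation}
We will show that for all $v>0$ the current is
\begin{equation}\label{exact}
\boxed{\;J(v)=J_f+\frac12\,\frac{d^2}{dv^2}\int_{-v}^{v}d\sigma\,\Big[H_i\big(U(v,\sigma)\big)-H_f\big(U(v,\sigma)\big)\Big],\;}
\end{equation}
where $H_i$ and $H_f$ are the functions (\ref{Hexplicit}) of the initial and final states. For $m_f>0$ the $\kappa_\pm$ are complex conjugates. The integral is still real, because $\sigma\to-\sigma$ conjugates the integrand.

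The formula has a geometric origin. With (\ref{neutralF}), $\cD_{1/u}$ is the wave operator of a massless scalar without angular momentum on a BTZ black hole with horizon radii $r_\pm$. The curve $u=U(v,\sigma)$ is the intersection of the shell with the past light cone of a boundary point in this auxiliary spacetime. The derivation below does not rely on this picture.

\subsubsection{Derivation for $m_f\le0$}

For $v>0$ the difference $\psi=a-a_f$ obeys $\cD_{1/u}\psi=0$. With $H=H[\psi]$ and $j=J-J_f$ this is equivalent to
\begin{equation}\label{Hpsi}
\dot H=\frac{F\psi'}{u}-j,\qquad H'=\frac{2\psi'}{u}-\frac{\psi}{u^2},
\end{equation}
and the initial value is $H_0=H_i-H_f$. Equation (\ref{exact}) is the second derivative of
\begin{equation}\label{I}
I(v)\equiv\int_{-v}^vH_0\big(U(v,\sigma)\big)\,d\sigma=2\int_0^v(v-t)\,j(t)\,dt .
\end{equation}
We first prove (\ref{I}) for $0\le r_-<r_+$ and arbitrary smooth initial data. In this range $U$ is real and $0\le U<u_f$.

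Set $\rho_\pm=\kappa_\pm\coth[\kappa_\pm(w\mp\sigma)]$, so that $1/U(w,\sigma)=\rho_++\rho_-$, and let $Y=\rho_--\rho_+$. The Riccati equations $\partial_w\rho_\pm=\mp\partial_\sigma\rho_\pm=\kappa_\pm^2-\rho_\pm^2$ give
\begin{equation}
-\frac{\partial_wU}{U^2}=\partial_\sigma Y=\frac12\Big(r_+^2+r_-^2-\frac1{U^2}-Y^2\Big),\qquad
\partial_\sigma U=U\,(Y+r_+r_-U).
\end{equation}
For any function $\psi(u)$ they imply the identity
\begin{equation}\label{key}
H'(U)\,\partial_wU-\frac{F(U)\psi'(U)}{U}=\partial_\sigma\Big[Y\psi(U)-r_+r_-\int_0^Uu\,\psi'(u)\,du\Big].
\end{equation}
Indeed, on both sides the coefficient of $\psi$ is $\partial_\sigma Y$ and that of $\psi'$ is $U(Y^2-r_+^2r_-^2U^2)$. At $\sigma=\pm w$ the bracket vanishes, since there $U\to0$, $Y=O(1/U)$ and $\psi=O(U^2)$.

Now fix $v$, put $w=v-t$, and consider $\Lambda(t)=\int_{-w}^wH\big(t,U(w,\sigma)\big)d\sigma$. The integrand vanishes at the endpoints. By (\ref{Hpsi}) and (\ref{key}),
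\begin{equation}
\frac{d\Lambda}{dt}=\int_{-w}^w\Big[\frac{F\psi'}{U}-j(t)-H'\,\partial_wU\Big]d\sigma=-2(v-t)\,j(t).
\end{equation}
Since $\Lambda(0)=I(v)$ and $\Lambda(v)=0$, this proves (\ref{I}).

\subsubsection{Continuation to $m_f>0$}

Now $r_-$ is imaginary. We keep $r_+$ and the function $H_0$ at their physical values, and vary $r_-$ in $F$ and $U$ along the path $[0,r_+)\cup i[0,r_+]$. Each point of the path is a background (\ref{neutralF}) with $k^2\geq0$. Section \ref{sec:late}, which is independent of the present argument, shows that the solution is bounded in time. In terms of Laplace transforms, (\ref{I}) states that $s^2\hat I(s)=2\hat\jmath(s)$ for all $s>0$. This holds on the real part of the path. It is therefore enough to show that both sides are analytic in $r_-$ near the path.

For $\hat\jmath$, let $u_*=\int_0^udu/F$ and let $\Phi$ be the solution of
\begin{equation}\label{Phi}
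\Big(\frac{F\Phi'}{u}\Big)'=\frac{s^2\Phi}{uF}
\end{equation}
that behaves as $e^{-su_*}$ at the horizon. If $\Phi(0)$ vanished, integrating (\ref{Phi}) against $\Phi$ would give $\int(F\Phi'^2+s^2\Phi^2/F)\,du/u=0$. We may thus normalize $\Phi(0)=1$. The transformed equation of motion is $s\hat\psi'/u+(s\hat\psi/u)'-(F\hat\psi'/u)'=H_0'$, and $e^{-su_*}\Phi$ solves its homogeneous adjoint. Integration by parts gives
\begin{equation}
\hat\jmath(s)=\int_0^{u_f}e^{-su_*}\,\Phi\,H_0'\,du .
\end{equation}
The Frobenius solution $\Phi$ depends analytically on $r_-$, and the integrand is locally uniformly bounded. Hence $\hat\jmath$ is analytic.

For $\hat I$ we must check that $U$ avoids the singularities of $H_0$. The initial state has $r_{-,i}^2<k^2/8$, and $m_f>0$ means $k^2/8<r_+^2/2$. By (\ref{K}), $H_0$ is then holomorphic and bounded in the region $\operatorname{Re}(1/u)>\frac34r_+$. On the real part of the path $1/U>r_+$. On the imaginary part write $\kappa_\pm=\frac12r_+(1\pm i\vartheta)$ with $0\le\vartheta\le1$. For $y>0$ and $z=r_+y$,
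\begin{equation}\label{Rebound}
\frac{2}{r_+}\operatorname{Re}\big[\kappa_\pm\coth\kappa_\pm y\big]=\frac{\sinh z+\vartheta\sin\vartheta z}{\cosh z-\cos\vartheta z}>\frac45 .
\end{equation}
To see this for $z\ge\pi$, bound the ratio below by $(\sinh\pi-1)/(\cosh\pi+1)>0.83$. For $z\le\pi$ it is at least $\sinh z/(\cosh z-\cos z)\ge\sqrt{2/3}$. The last inequality follows by summing
\begin{equation}
\frac{z^{n-1}}{(n-1)!}+\frac{z^{n+1}}{(n+1)!}\ge2\sqrt{\frac{n}{n+1}}\,\frac{z^n}{n!}
\end{equation}
over $n=2,6,10,\dots$

Thus $\operatorname{Re}(1/U)>\frac45r_+$ on the whole path. The derivative $\partial_\kappa(\kappa\coth\kappa y)$ is bounded uniformly in $y>0$ on compact subsets of $\operatorname{Re}\kappa>0$. So $\operatorname{Re}(1/U)>\frac34r_+$ in a complex neighborhood of the path. There $I(v)$ is analytic in $r_-$ and bounded by a constant times $v$, and $\hat I$ is analytic. This completes the proof of (\ref{exact}).

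\subsubsection{Special cases}

In the $\alpha$ channel it is useful to define the response function
\begin{equation}\label{G}
G(v)=\frac{1}{2J^\alpha}\,\frac{d^2}{dv^2}\int_{-v}^vH^\alpha\big(U(v,\sigma)\big)\,d\sigma .
\end{equation}
The proof above also applies to a sudden injection of charge at fixed mass, for which $H_i=0$ and $J=J_f(1-G)$. By superposition, an arbitrary history of small charges produces
\begin{equation}
J^\alpha(v)=J^\alpha_{\rm eq}(v)-\int_0^vG(v-t)\,\dot J^\alpha_{\rm eq}(t)\,dt,\qquad J^\alpha_{\rm eq}=8\alpha B\,\mu(v)\mu_5(v).
\end{equation}

For $k=0$ one has $H^\alpha=\frac32J^\alpha u$ in every state. After a mass quench the normalized current is then a function of $T_fv$ alone, whatever the initial temperature:
\begin{equation}\label{Gk0}
\frac{J^\alpha(v)-J^\alpha_f}{J^\alpha_i-J^\alpha_f}=G(v)=\frac34\frac{d^2}{dv^2}\int_{-v}^vU\,d\sigma=1-\frac{8}{63}(\pi T_fv)^4+O(v^8).
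\end{equation}
For $k=2r_+$ one has $U=(\cosh r_+v-\cosh r_+\sigma)/(r_+\sinh r_+v)$, and the integral is elementary. With $t=r_+v$,
\begin{equation}\label{Gm0}
G=\frac5{24}\frac{d^2}{dt^2}\Big[10\,t\coth t+7\,\frac{t\coth t-1}{\sinh^2t}\Big]=1-\frac8{63}t^4+\frac{16}{297}t^6+O(t^8).
\end{equation}

\subsection{Response delay}

We now take arbitrary constant charges and a bounded mass profile $m=m_i+\delta m(v)$. The deviations from the initial state obey
\begin{equation}
\begin{split}
\cD_{1/u}\,\delta\ba+u^3\bq\,(\delta\Pi+\bq\cdot\delta\ba)&=\bm\Sigma'\equiv(\delta\bS-2\delta m\,u^3\ba_i')'+u^3\bq\,\delta W,\\
\cD_{u^3}\delta\Pi+k^2u^3(\delta\Pi+\bq\cdot\delta\ba)&=u^3\Theta\equiv k^2u^3\delta W-2\delta m\,(u^7\Pi_i')' .
\end{split}
\end{equation}
Let a subscript $n$ denote the coefficient of $u^n$. The sources $\bm\Sigma$ and $\Theta$ are even in $u$, and by (\ref{profiles}) they start with
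\begin{equation}
\bm\Sigma_4=-2\delta m\,\big(J_i,\ J_{5,i}-8\lambda Bk^2\big),\qquad \Theta_4=4k^2\delta m\,(\cE_i-20\lambda Bq_5).
\end{equation}
The vector component also has $\Sigma_6=\frac14k^2\Sigma_4$. The Taylor coefficients evolve according to
\begin{equation}\label{recursion}
\begin{split}
(2n-1)\,\delta\dot\ba_n&=(n-1)\big[F\delta\ba'/u+\bm\Sigma\big]_{n-1}-\bq\,[\delta\Pi+\bq\cdot\delta\ba]_{n-5},\\
(2n+3)\,\delta\dot\Pi_n&=(n+3)\big[F\delta\Pi'\big]_n+\Theta_{n-1}-k^2[\delta\Pi+\bq\cdot\delta\ba]_{n-1}.
\end{split}
\end{equation}
A recursion of this type was used for thin shells in \cite{David}.

Iterating (\ref{recursion}) from zero initial data gives a convergent series. Choose units in which the sources have radius of convergence larger than one. The $n$-th equation involves only indices up to $n+1$. For some constant $M$, its source is bounded by $M$ and the moduli of its coefficients sum to at most $M(n+1)$. The $l$-th term of the iteration is then bounded by $\binom{n+l}{l}(Mv)^{l+1}$, and the sum over $l$ by $Mv(1-Mv)^{-n-1}$. The series in $u$ thus converges for $u+Mv<1$. By causality it is the solution near the boundary at early times.

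Take an instantaneous quench, so that $\delta m=m_f-m_i$. Up to total degree eight in $u$ and $v$, a unit source $\Sigma_4$ produces
\begin{equation}\label{unit}
\begin{gathered}
\delta a_6=-\tfrac{25}{198}k^2v^2,\qquad \delta a_5=\tfrac49v-\tfrac{380}{2079}k^2v^3,\qquad \delta a_4=\tfrac{10}{21}v^2-\tfrac{82}{693}k^2v^4,\\
\delta a_3=\tfrac{16}{63}v^3-\tfrac{4}{99}k^2v^5,\qquad \delta a_2=\tfrac{4}{63}v^4-\tfrac{2}{297}k^2v^6 .
\end{gathered}
\end{equation}
In the same way a unit $\Sigma_6$ gives $\delta a_2=\frac{8}{429}v^6$, and a unit $\Theta_4$ gives $\delta\Pi_0=\frac{4}{1287}v^6$. The mixing between $\delta\ba$ and $\delta\Pi$ affects the currents only at higher order. Since $\delta\bJ=2\,\delta\ba_2$ and $\delta\cE=-\delta\Pi_0$, we find
\begin{align}
J-J_i&=-\frac{16}{63}\,\delta m\,J_i\,v^4\Big(1-\frac{14}{429}k^2v^2\Big)+O(v^8),\label{onsetJ}\\
J_5-J_{5,i}&=-\frac{16}{63}\,\delta m\,\big(J_{5,i}-8\lambda Bk^2\big)\,v^4+O(v^6),\label{onset5}\\
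\cE-\cE_i&=-\frac{16}{1287}\,k^2\delta m\,\big(\cE_i-20\lambda Bq_5\big)\,v^6+O(v^8).\label{onsetE}
\end{align}
These expressions are exact in the charges and in the quench amplitude. For a general profile, $\delta m\,v^4$ in the leading terms is replaced by $4\int_0^v(v-t)^3\delta m(t)\,dt$. The recursion also checks (\ref{exact}) independently: (\ref{onsetJ}) reproduces the expansion (\ref{Gk0}), and $2\delta a_2$ in (\ref{unit}) reproduces (\ref{Gm0}).

Equation (\ref{onset5}) shows that at small $k$ heating first reduces the magnitude of the axial current. This happens even in the neutral plasma, where the final current is larger than the initial one.

In \cite{ML} the delay $\Delta$ is the time between the end of the quench and the moment when the vector current has changed by a small fraction $\varepsilon$. For an instantaneous quench, inverting (\ref{onsetJ}) gives
\begin{equation}\label{threshold}
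\Delta=\Delta_0\Big[1+\frac{7}{858}k^2\Delta_0^2+O(\Delta_0^4)\Big],\qquad
\Delta_0=\Big(\frac{63\,\varepsilon}{16\,\delta m}\Big)^{1/4}.
\end{equation}
To leading order $\Delta$ depends only on the threshold and on the injected energy. There is no strict dead time, since $\Delta\to0$ as $\varepsilon\to0$.

The parameters of \cite{ML} are $u_i=1$, $u_f=0.8$, $q=q_5=1$ and $\varepsilon=10^{-3}$. They give $2\delta m\simeq1.381-0.141k^2$, and so $\Delta\simeq0.275$, $0.282$ and $0.314$ for $k=0$, $1$ and $2$. The estimate of \cite{ML} emits a light ray from the depth at which $|\delta F|/F$ takes a fixed value. Near the boundary this depth scales as $\delta m^{-1/4}$, which explains why that estimate follows the dependence on $k$.\footnote{The fitted depth $u\simeq0.53$ quoted in \cite{ML}, inserted in the travel time $2\int_0^udu/F$ as printed there, gives about $1.1$. This is four times our value at $k=0$, and we have not been able to reconcile that normalization with the equations of motion.}

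\subsection{Sum rules at finite charge}

A measure of the lag that needs no threshold is the mean delay
\begin{equation}
\bar\tau=\int_0^\infty\frac{J(v)-J(\infty)}{J_i-J(\infty)}\,dv=\frac{\int_0^\infty v\,\dot J\,dv}{\int_0^\infty\dot J\,dv}.
\end{equation}
For a single exponential it equals the relaxation time. After an instantaneous quench it can be computed for arbitrary charges.

Let $k\ne0$. We evaluate (\ref{balH}) and (\ref{balP}) at the final horizon, where $F=0$ and $\bS=\bJ_f$, and eliminate $h$. This gives
\begin{equation}\label{JQ}
\bJ-\bJ_f=-\dot{\bm{\mathcal Q}},\qquad \bm{\mathcal Q}=\Big(H-\frac{\bq}{k^2}P\Big)\Big|_{u=u_f}.
\end{equation}
Integrating (\ref{balN}) from the boundary to the horizon similarly gives the heat current,
\begin{equation}\label{EQ}
\cE-\cE_f-\bm\mu_f\cdot(\bJ-\bJ_f)=\frac{d}{dv}\Big[\frac{4\pi T_f}{k^2u_f^3}P(u_f)+\int_0^{u_f}\Big(\frac{P}{u^3}+u\,\bq\cdot H\Big)du\Big].
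\end{equation}
The fields start from the initial profiles, and section \ref{sec:late} shows that they tend to the final ones. The time integrals of all three currents are therefore fixed by equilibrium data.

For constant charges we insert (\ref{profiles}) in $\bm{\mathcal Q}$. The terms containing $h$ combine into $\bq\int_0^{u_f}(u/u_f-u_f^3/u^3)(h/F)\,du$. The first factor of this integrand is the derivative of $(u_f^2-u^2)^2/(2u_fu^2)$. After an integration by parts we obtain
\begin{equation}\label{sumrule}
\begin{gathered}
\int_0^\infty(\bJ-\bJ_f)\,dv=\bm{\mathcal Q}_i-\bm{\mathcal Q}_f,\\
\bm{\mathcal Q}_e=\frac{\bq\,u_f^3\,\cE_e}{k^2}+\int_0^{u_f}\Big[\Big(1+\frac{u}{u_f}\Big)\frac{\bJ_e-\bS_e}{F_e}-\bq\,\frac{u\,(u_f^2-u^2)^2\,\cN_e}{2u_fF_e^2}\Big]du ,
\end{gathered}
\end{equation}
where $e=i,f$ and $\cN_e$ is the polynomial (\ref{Npoly}). The integrand is rational and regular on the integration range. The mean delay is thus an elementary function of the parameters.

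The first term of $\bm{\mathcal Q}_e$ dominates at small $k$. It contributes $\bq\beta/\Gamma$ to the sum rule, where
\begin{equation}
\beta=\frac{\cE_i-\cE_f}{8m_f},\qquad \Gamma=\frac{k^2}{8m_fu_f^3}.
\end{equation}
This is the charge carried by a flow of velocity $\beta$ that decays at the Drude rate $\Gamma$, as hydrodynamics predicts.

For $k=0$ the flow persists. The static solution with $\Pi=-\cE_i$ has $\ba_\infty=\ba_f+\frac12\beta\bq u^2$ and $\bJ_\infty=\bJ_f+\beta\bq$. The difference $\bm\psi=\ba-\ba_\infty$ obeys $\cD_{1/u}\bm\psi+u^3\bq(\bq\cdot\bm\psi)=0$. The symmetric matrix $\mathsf M=1-u^2\bq\bq^T/(16m_f)$ is a static solution of the same equation. Integrating the equation against $\mathsf M$ gives
\begin{equation}\label{k0}
\begin{gathered}
\bJ-\bJ_\infty=-\frac{d}{dv}\int_0^{u_f}\mathsf M\,H[\bm\psi]'\,du,\\
\int_0^\infty(\bJ-\bJ_\infty)\,dv=\int_0^{u_f}\mathsf M\,H[\ba_i-\ba_\infty]'\,du .
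\end{gathered}
\end{equation}

\subsection{A lower bound on the mean delay}

In the two channels of section \ref{sec:small} the sum rule reduces to
\begin{equation}\label{tau}
\bar\tau=\frac{H_f(u_f)-H_i(u_f)}{J_f-J_i}=\int_0^{u_f}\Big(1+\frac u{u_f}\Big)\frac{g_f-g_i}{J_f-J_i}\,du .
\end{equation}
For every instantaneous mass quench and every $k$ it satisfies
\begin{equation}\label{bound}
\bar\tau\ge\frac32\,u_f ,
\end{equation}
with equality in the $\alpha$ channel at $k=0$.

To prove this, connect the two states through equilibrium states with the same $k$ and charges. The current $J$ is monotonic along this family, so it suffices to show $\partial g/\partial J\ge1$ for $0<u\le u_f$. Put $b=r_+^2u^2$ and $c=r_-^2u^2$, which obey $-b\le c<b\le1$. Differentiating (\ref{g}) with $dr_-^2=-dr_+^2$ gives
\begin{align}
\frac{\partial g^\alpha}{\partial J^\alpha}-1&=\frac{b+c}{1-c}+\frac{b\,(b+c)}{2(1-c)^2},\\
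\frac{\partial g^\lambda}{\partial J^\lambda}-1&=\frac{c(1-c)(3b+c)-b(b-c)+4b^2(1-c)^2}{(3b+c)(1-c)^2}.
\end{align}
The first expression is non-negative and vanishes when $b+c=k^2u^2/4=0$. The numerator of the second equals $(3b+c)(b+c)-c(8b^2+3bc+c^2)+4b^2c^2$. For $c\le0$ each of these three terms is non-negative. For $c\ge0$ we use $b-c\le b(1-c)$ and $bc\ge b^2c$, which bound the numerator below by $(1-c)(3-c)b^2$. This proves (\ref{bound}).

When momentum is conserved the mean delays are
\begin{equation}
\begin{gathered}
\bar\tau^\alpha=\frac{3}{2\pi T_f},\qquad
\bar\tau^\lambda=\frac{1}{\pi T_f}\,\frac{\mathcal H(1)-\mathcal H(\theta)}{1-\theta^2},\qquad \theta=\frac{T_i}{T_f},\\
\mathcal H(\theta)=\tfrac12\ln(1+\theta^2)+\theta\arctan\theta+\tfrac7{12}\theta^4 .
\end{gathered}
\end{equation}
In this case $\partial g^\lambda/\partial J^\lambda=2b+(1+b)^{-2}$ increases with $b$. Hence $T_f\bar\tau^\lambda$ increases with $\theta$, and
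\begin{equation}\label{window}
\frac{\ln2}{2}+\frac\pi4+\frac7{12}\ \le\ \pi T_f\,\bar\tau^\lambda\ \le\ \frac53+\frac\pi8 .
\end{equation}
The endpoints correspond to $T_f\bar\tau^\lambda\simeq0.55$ and $0.66$, while $T_f\bar\tau^\alpha\simeq0.48$. At $k=0$ the current due to the gravitational anomaly is therefore the slower one for every quench amplitude.

\subsection{Late time relaxation}\label{sec:late}

It remains to show that the fields approach the final static solution. We prove exponential decay for all charges and all $k$ with $T_f>0$, using a red-shift multiplier in the spirit of \cite{DR}. We set $u_f=1$ and denote the $L^2(0,1)$ norm by $\|\cdot\|$.

Let $\bm\psi$ and $p$ be the deviations of $\ba$ and $\Pi$ from the final solution once the quench is over. Put $\phi=(u^{-1/2}\bm\psi,\,u^{3/2}p/k)$, omitting the last component if $k=0$. Then $\phi=O(u^{3/2})$, and (\ref{master}) becomes
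\begin{equation}\label{wave}
2\dot\phi'-(F\phi')'+\mathcal V\phi=0,\qquad
\mathcal V=\frac{3F}{4u^2}+\frac{F'}{2u}\operatorname{diag}(-1,-1,3)+\mathbf n\mathbf n^T,
\end{equation}
with $\mathbf n=(u^2\bq,k)$. The matrix $\mathcal V-3/(4u^2)$ is bounded. The energy
\begin{equation}
\begin{split}
E&=\frac12\int_0^1\big(F|\phi'|^2+\phi\cdot\mathcal V\phi\big)du\\
&=\frac12\int_0^1\Big[\frac Fu|\bm\psi'|^2+\frac{u^3F}{k^2}p'^2+u^3(p+\bq\cdot\bm\psi)^2\Big]du
\end{split}
\end{equation}
obeys $\dot E=-|\dot\phi(1)|^2$. The Cauchy--Schwarz inequality gives $|\bm\psi(u)|^2\le2E\int_0^uu\,du/F$. Together with the last term of $E$ this yields $\|\phi\|^2\le CE$. Equation (\ref{wave}) also gives $E=-\int\phi\cdot\dot\phi'\,du$, and therefore
\begin{equation}\label{coercive}
E\le C\|\dot\phi'\|^2 .
\end{equation}

The time derivative $\zeta=\dot\phi$ solves (\ref{wave}) as well. We multiply its equation by $\gamma\zeta'$, where $\gamma=1+u+u^2e^{\nu u}$. The matrix $\gamma\mathcal V-3(1+u)/(4u^2)$ is bounded by $Me^{\nu u}$, with $M$ independent of $\nu>0$. Integrating by parts and dropping positive terms, we get
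\begin{equation}\label{redshift}
\frac{d}{dv}\int\gamma|\zeta'|^2+\frac12\int\Omega|\zeta'|^2+\frac34\int\frac{|\zeta|^2}{u^3}\le M\,\Xi,
\end{equation}
where $\Omega=\gamma'F-\gamma F'$ and $\Xi=\int e^{\nu u}|\zeta||\zeta'|$. Another integration by parts gives $\nu\int e^{\nu u}|\zeta|^2\le e^\nu|\zeta(1)|^2+2\Xi$. Combining this with $|\zeta||\zeta'|\le\frac\nu4|\zeta|^2+\frac1\nu|\zeta'|^2$ we find
\begin{equation}\label{Xi}
\Xi\le\frac{e^\nu}{2}|\zeta(1)|^2+\frac2\nu\int e^{\nu u}|\zeta'|^2 .
\end{equation}

The function $F'/u$ is convex in $u^2$, non-positive at $u=0$ and negative at $u=1$. Hence $F'<0$ on $(0,1]$, and
\begin{equation}
\Omega\ge\Omega_0+u^2e^{\nu u}(\nu F+|F'|),\qquad \Omega_0=\min\,(F+|F'|)>0 .
\end{equation}
For large $\nu$, split the interval at $u=\ln\nu/(2\nu)$ and at $u=\frac12$. On the three pieces $\nu e^{-\nu u}\Omega$ is at least $\Omega_0\sqrt\nu$, $\frac14F(\frac12)\ln^2\nu$ and $\frac14\Omega_0\nu$, respectively. We can therefore fix $\nu$ so that $\nu e^{-\nu u}\Omega\ge8M$ everywhere. Since $|\zeta(1)|^2=-\dot E$, equations (\ref{redshift}) and (\ref{Xi}) then give
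\begin{equation}
\frac{d}{dv}\Big[\int\gamma|\zeta'|^2+\frac{Me^\nu}{2}E\Big]\le-\frac14\int\Omega|\zeta'|^2-\frac34\int\frac{|\zeta|^2}{u^3}.
\end{equation}

Define $\|\zeta\|_*^2=\|\zeta'\|^2+\|u^{-3/2}\zeta\|^2$. By (\ref{coercive}) the bracket is at most a constant times $\|\zeta\|_*^2$. It thus decays exponentially, and $\int e^{\eta v}\|\dot\phi\|_*^2\,dv$ is finite for some $\eta>0$. It follows that $\phi$ converges exponentially in the norm $\|\cdot\|_*$. The limit is zero because $E\to0$. The same argument applies to $\dot\phi$.

Finally, $H[\bm\psi]=2\bm\psi/u+\int_0^u\bm\psi\,du/u^2$ and $P[p]=2u^3p-3\int_0^uu^2p\,du$. The deviations of the functionals in (\ref{JQ}), (\ref{EQ}) and (\ref{k0}) from their final values are therefore bounded by a constant times $\|\phi\|_*$. This justifies the sum rules and shows that all currents relax exponentially.

\section{Conclusion and Outlook}

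We have solved the build up of the holographic CVE in closed form for an instantaneous quench of the neutral plasma, and for the gauge anomaly contribution at small charge. The solution makes precise the observation of \cite{ML} that the CVE needs time to adjust to a new state. In these two cases the mean delay is never shorter than $3/(2r_+)$. With conserved momentum and $T_f=300$ MeV, the window (\ref{window}) corresponds to $0.36$--$0.43$ fm$/c$.

Two different time scales enter the response. The onset is governed by the injected energy and is determined near the boundary. The mean delay depends on the geometry all the way down to the final horizon. Both are now known analytically for arbitrary charges and momentum relaxation.

At finite density we have not obtained the full time dependence in closed form, because the term $Q^2u^6$ in $F$ spoils the relation to BTZ. The bound (\ref{bound}) is not claimed there, since the convective term in (\ref{sumrule}) can contribute to $\bar\tau$ with either sign. All our results are linear in the vorticity. The proof of (\ref{I}) uses only the regularity and analyticity of the initial data, so it should also be useful for other homogeneous currents on the neutral brane, such as the CME in a weak magnetic field.

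\end{document}
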